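\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\greg}{\mathrm{g\mbox{-}reg}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Regularity functions in a fixed dimension]{Finiteness of regularity functions of symbolic powers of squarefree monomial ideals of fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

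\begin{abstract}
Fix $d\geq 1$ and let $I\subset S$ run through all squarefree monomial ideals with $\dim S/I\leq d$, in any number of variables and over any field. We prove that only finitely many functions $n\mapsto \reg(S/I^{(n)})$ occur. Their number and their largest period have doubly exponential upper and lower bounds. Finiteness also holds for the $a_i$-invariants of slope greater than any fixed $\lambda>1$. For ordinary powers finiteness fails in dimension four, where $\reg(S/I^n)-\reg(S/I^{(n)})$ is unbounded even among ideals generated by cubics.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field, $S:=K[x_1,\ldots,x_r]$ and $\mm:=(x_1,\ldots,x_r)$. For a finitely generated graded $S$-module $M$, write $a_i(M)$ for the top degree of $H^i_\mm(M)$, which is $-\infty$ when this module vanishes. Then
$$\reg(M)=\max\{a_i(M)+i: i\geq 0\},$$
and the same maximum taken over $i\geq1$ is the geometric regularity $\greg(M)$.

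For a homogeneous ideal $I$, the function $\reg(S/I^n)$ is eventually linear \cite{CHT,K}. Suppose that $I$ is a squarefree monomial ideal. The regularity of its symbolic powers $I^{(n)}$ is eventually quasi-linear \cite{HHT}, with a single slope $\delta(I)$ \cite{HT1}. Dung, Hien, Nguyen and Trung \cite{DHNT} described this slope and showed that the function need not be eventually linear. Hoa \cite{H} proved by integer programming that quasi-linearity holds for $n\geq 2r^{2+3r/2}$. Hien and Trung \cite{HiT} obtained
$$\reg(I^{(n)})\leq\delta(I)(n-1)+\dim S/I+1$$
and asked for a good lower bound of the form $\delta(I)n+b$.

Much more is known in dimension two. Hoa and Trung \cite{HT2} computed $\reg(S/I^{(n)})$. Lu \cite{L} computed $a_1$ and $a_2$ of $S/I^n$ and found that $\greg(S/I^n)=\reg(S/I^{(n)})$, and Minh and Vu \cite{MV} showed that $\reg(S/I^n)$ has the same value. Each answer is a short table: although there are infinitely many ideals, in arbitrarily many variables, only a few functions appear. This leads to the question we study.
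\begin{center}
\emph{Is there a finite table in every dimension?}
\end{center}
The number of generators is not bounded in terms of the dimension, so uniformity results of Stillman type \cite{AH} do not apply. As far as we know, even the finiteness of the set of slopes $\delta(I)$ in each dimension was unknown.

We show that the answer is yes for symbolic powers. Put $D:=(d^2+d+3)!$ and $Q:=\lcm(1,\ldots,D)$. According to Theorem~\ref{main}, the squarefree monomial ideals with $\dim S/I\leq d$ have at most $2^{D^6}$ distinct functions $n\mapsto\reg(I^{(n)})$, and all of them satisfy
$$\reg(I^{(n+Q)})=\reg(I^{(n)})+\delta(I)Q\qquad\mbox{for } n\geq D^5.$$
Doubly exponential growth cannot be avoided: for large $d$, both the size of the table and its largest period are at least $2^{2^{d/20}}$. We also get $\reg(I^{(n)})\geq\delta(I)n-d^2(d+1)$, a bound of the kind asked for in \cite{HiT}. Theorem~\ref{ai} is the corresponding finiteness statement for the individual $a_i$-invariants.

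For ordinary powers the answer is no whenever $d\geq4$. For each $M\geq2$ we give a four-dimensional ideal generated by squarefree cubics with
$$\reg(S/I^n)\geq 3n+M-2\quad\mbox{and}\quad \reg(S/I^{(n)})\leq 3n+1\qquad\mbox{for all }n\geq M,$$
see Theorem~\ref{cubic}. So, in fixed dimension, it is the symbolic powers that behave uniformly, although only the ordinary ones always have eventually linear regularity.

Section 1 contains the homological formulas we use and two lemmas on integer points of polyhedra. Polyhedra have been applied to symbolic powers in \cite{HT1,DHNT,H,HiT}, where they have dimension about $r$. Our main task is to replace them by polyhedra whose dimension does not depend on $r$. Section 2 does this for the Betti numbers near the regularity, by a Helly-type argument. Section 3 does it for each local cohomology module, by deforming the degree until a homology class is carried by a small cycle. The constructions are in Section 4, and Section 5 contains the main theorem and its consequences.

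\section{Preliminaries}

We fix an integer $d\geq1$ and put $[r]:=\{1,\ldots,r\}$. For a vector $w\in\RR^V$ and $F\subseteq V$, set $w(F):=\sum_{j\in F}w_j$ and $|w|:=w(V)$. We write $\omega(J)$ and $\alpha(J)$ for the largest and the smallest degree of a minimal generator of an ideal $J$.

\subsection{Symbolic Powers}
A simplicial complex on $V$ is a family of subsets of $V$ closed under taking subsets; it need not contain all singletons. Squarefree monomial ideals are assumed nonzero and proper. Such an ideal is the Stanley-Reisner ideal $I=I_\Delta$ of a complex $\Delta$ on $[r]$, and $\dim S/I\leq d$ means that all faces of $\Delta$ have at most $d$ elements. For $w\in\RR^r_{\geq0}$ put
$$h(w):=\max_{F\in\Delta}w(F),\qquad \ord(w):=|w|-h(w)=\min_{F\in\Delta}w([r]\setminus F).$$
Since $I^{(n)}=\bigcap_{F\in\Delta}(x_j:j\notin F)^n$, we have
\begin{equation}\label{member}
x^b\in I^{(n)}\iff \ord(b)\geq n.
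\end{equation}
This remains true for $n\leq0$ if we set $I^{(n)}:=S$.

\begin{Lemma}\label{helly}
Let $\mathcal G$ be a nonempty family of subsets of $V$, each of size at most $d$, with empty intersection. Then some subfamily with at most $d+1$ members has empty intersection. If $w\geq 0$ and $w(G)\geq t$ for all $G\in\mathcal G$, then $|w|\leq(d+1)(|w|-t)$.
\end{Lemma}

\begin{proof}
Take one member and, for each of its elements, a member avoiding that element. The complements of the chosen sets cover $V$, and each has weight at most $|w|-t$.
\end{proof}

\subsection{Betti Numbers and Local Cohomology}
Homology is taken with coefficients in $K$. For a monomial ideal $J$ and $b\in\NN^r$, let $\mathcal K^b(J)$ be the complex of all $\tau\subseteq\supp b$ with $x^b/\prod_{j\in\tau}x_j\in J$. By \cite[Theorem 1.34]{MS},
\begin{equation}\label{koszul}
\beta_{i,b}(J)=\dim_K\widetilde H_{i-1}(\mathcal K^b(J)).
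\end{equation}

For a complex $\Lambda$ on $V$, a vector $w\in\RR^V_{\geq0}$ and $t\in\RR$, let $\Lambda(w,t)$ be the complex generated by the facets $G$ of $\Lambda$ with $w(G)\geq t$. It is void if there is no such facet. Takayama's formula \cite{T} takes the following form for symbolic powers, by \cite[Lemma 1.3]{MT} and \cite[Lemma 1.3]{HT2}.

\begin{Lemma}\label{takayama}
Let $c\in\ZZ^r$ and $F:=\{j:c_j<0\}$, and let $a$ be the restriction of $c$ to $[r]\setminus F$. If $F\notin\Delta$, then $H^i_\mm(S/I^{(n)})_c=0$. Otherwise, regarding $\Lambda:=\lk_\Delta F$ as a complex on $[r]\setminus F$, we have
$$\dim_K H^i_\mm(S/I^{(n)})_c=\dim_K\widetilde H_{i-|F|-1}\big(\Lambda(a,|a|-n+1)\big).$$
\end{Lemma}

In particular,
\begin{equation}\label{regformula}
\reg(S/I^{(n)})=\max\big\{|a|+j+1:\widetilde H_j\big((\lk_\Delta F)(a,|a|-n+1)\big)\neq0\big\},
\end{equation}
where $F\in\Delta$, $a\in\NN^{[r]\setminus F}$ and $j\in\ZZ$. A complex with nonzero reduced homology is neither void nor a cone, so its facets have empty intersection. Hence, if the faces of $\Lambda$ have at most $d$ elements, Lemma~\ref{helly} gives
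\begin{equation}\label{tbound}
\widetilde H_j(\Lambda(w,t))\neq0\ \Longrightarrow\ t\leq d(|w|-t).
\end{equation}

\subsection{Integer Points of Polyhedra}
Let $L\geq1$. A \emph{system of type $(k,L)$} is a finite system of weak linear inequalities in unknowns $z=(y,s)$, where $y$ has at most $k$ coordinates and $s$ is a scalar, with the following properties: it includes $z\geq0$, all coefficients lie in $\{0,\pm1\}$, and all constant terms are integers of absolute value at most $L$. A \emph{recession vector} is a solution of the system obtained by replacing the constant terms by zero. The next lemma is standard, cf. \cite[Chapter 17]{S}.

\begin{Lemma}\label{ip}
Consider a system of type $(k,L)$ and let $D\geq(k+3)!$.

{\em (1)} The cone of recession vectors is generated by integer vectors $z$ with $|z|\leq D$.

{\em (2)} Every integer solution can be written as $z^0+\sum_{\ell}c_\ell z^\ell$, with at most $k+1$ indices $\ell\geq1$, where $z^0$ is an integer solution with $|z^0|\leq DL$, $c_\ell\in\NN$, and the $z^\ell$ are nonzero integer recession vectors with $|z^\ell|\leq D$.
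\end{Lemma}

\begin{proof}
Put $u:=k+1$. By Cramer's rule, each extreme ray contains a nonzero integer vector with coordinates at most $(u-1)!$, and each vertex has coordinates at most $u!L$. This proves (1). By Carath\'eodory's theorem, a solution is a convex combination of vertices plus a nonnegative combination of at most $u$ of these ray generators. Let the $c_\ell$ be the integer parts of the coefficients of the latter combination. What remains is an integer solution $z^0$ with $|z^0|\leq u\cdot u!L+u\cdot u!\leq DL$.
\end{proof}

Given $\mu>1$, we will always use the notation
$$\nu(y,s):=|y|-s,\qquad \varphi(y,s):=|y|-\mu s.$$

\begin{Lemma}\label{translate}
Consider a system of type $(k,L)$, let $D\geq(k+3)!$, and suppose that $\mu>1$ is rational with denominator at most $D$. Let $M\geq0$ and $N:=DL+D^2M+D^3$. Let $z$ be an integer solution such that $\nu(z)>N$ and $\varphi(z)\leq\varphi(z')+M$ for all integer solutions $z'$. Then there is an integer $1\leq q\leq D$ with the following property: for every integer $m\geq N$ with $m\equiv\nu(z)\pmod q$, some integer solution $z'$ has $\nu(z')=m$ and $\varphi(z')=\varphi(z)$.
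\end{Lemma}

\begin{proof}
Write $z=z^0+\sum c_\ell z^\ell$ as in Lemma~\ref{ip}. Since $\varphi$ is bounded below on the integer solutions, each $\varphi(z^\ell)$ is nonnegative, hence either zero or at least $1/D$. As $\sum c_\ell\varphi(z^\ell)=\varphi(z)-\varphi(z^0)\leq M$, the solution
$$z^*:=z^0+\sum_{\varphi(z^\ell)>0}c_\ell z^\ell$$
has $|z^*|\leq DL+D^2M$. Thus $z\neq z^*$, and some $z^\ell$, say $z^1$, has $\varphi(z^1)=0$. Whenever $\varphi(z^\ell)=0$ we have $1\leq\nu(z^\ell)\leq D$, because $\mu>1$ and $z^\ell\neq0$. Put $q:=\nu(z^1)$, and replace each $c_\ell$ with $\varphi(z^\ell)=0$ by its remainder modulo $q$. This preserves $\varphi$ and the class of $\nu$ modulo $q$, and gives a solution with $\nu\leq |z^*|+(k+1)D^2\leq N$. Adding a suitable nonnegative multiple of $z^1$ yields $z'$.
\end{proof}

\section{Some Translations of Betti Numbers}

In this section $I=I_\Delta$ has $\dim S/I\leq d$ and is not generated by variables, and $D:=(d^2+d+3)!$. Thus Lemmas~\ref{ip} and \ref{translate} apply with $k=d(d+1)$. We show that, beyond a power depending only on $d$, a nonzero Betti number near the regularity recurs along an arithmetic progression of bounded step.

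\begin{Definition}
A nonzero vector $p\in\NN^r$ is \emph{basic} if every $j\in\supp p$ is avoided by a face $F$ with $p(F)=h(p)$. Let $\mathcal B$ be the set of basic vectors with $|p|\leq D$ and $|\supp p|\leq d(d+1)$, and put
$$\delta:=\max_{p\in\mathcal B}\frac{|p|}{\ord(p)},\qquad \mu:=\frac{\delta}{\delta-1}.$$
\end{Definition}

A basic vector $p$ has $\ord(p)\geq1$, and the faces $F\subseteq\supp p$ with $p(F)=h(p)$ have empty intersection. So $\delta\leq d+1$ by Lemma~\ref{helly}. The exponent of a minimal generator of $I$ lies in $\mathcal B$ and has order one, so $\delta\geq2$. It follows that $1<\mu\leq2$, that $\mu$ has denominator at most $D$, and that
\begin{equation}\label{mu}
|p|\geq\mu\, h(p)\qquad\mbox{for all }p\in\mathcal B.
\end{equation}
Lemma~\ref{lower} and Proposition~\ref{concentrate} will show that $\delta=\lim_{n\to\infty}\reg(I^{(n)})/n$. The first of them uses the rounding argument of \cite{DHNT}, now applied to a vector of small support.

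\begin{Lemma}\label{lower}
For all $n\geq1$ we have $\omega(I^{(n)})\geq\delta n-d^2(d+1)$.
\end{Lemma}

\begin{proof}
Let $p\in\mathcal B$ attain $\delta$, put $v:=np/\ord(p)$, and let $a$ be obtained by rounding up the coordinates of $v$. Then $x^a\in I^{(n)}$ and $|a-v|\leq d(d+1)$. Let $x^g$ be a minimal generator of $I^{(n)}$ dividing $x^a$. By Lemma~\ref{helly}, $[r]$ is covered by at most $d+1$ sets $A$ which are complements of faces and satisfy $v(A)=n$. For each of them $g(A)\geq n$, so $(a-g)(A)\leq|a-v|$. Hence $|a-g|\leq(d+1)|a-v|$, and
$$|g|=|v|+|a-v|-|a-g|\geq\delta n-d\,|a-v|\geq\delta n-d^2(d+1).\qedhere$$
\end{proof}

Now suppose that $n\geq1$ and $\beta_{i,b}(I^{(n)})\neq0$, so that $b\neq0$. Put
$$\rho:=|b|-i,\qquad c:=\rho-n.$$
By (\ref{koszul}), this Betti number depends only on the faces of $\mathcal K^b(I^{(n)})$ of size $i+\epsilon$ with $\epsilon\in\{-1,0,1\}$. By (\ref{member}), a set $\tau\subseteq\supp b$ of size $i+\epsilon$ is such a face if and only if
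\begin{equation}\label{face}
b(F)-c\leq|\tau\cap F|-\epsilon\qquad\mbox{for all }F\in\Delta.
\end{equation}
Call $F\in\Delta$ \emph{active} if $b(F)\geq c$. If $F$ is not active, the inequality in (\ref{face}) holds automatically.

\begin{Lemma}\label{active}
{\em (1)} We have $b(F)\leq c+d$ for all $F\in\Delta$, and $c\geq0$.

{\em (2)} There are active faces $G_1,\ldots,G_g\subseteq\supp b$, with $1\leq g\leq d+1$, whose intersection is empty.
\end{Lemma}

\begin{proof}
The complex $\mathcal K^b(I^{(n)})$ has a face of size $i$, so (1) follows from (\ref{face}).

Suppose that some $j\in\supp b$ lies in every active face. Let $\tau$ be a face of $\mathcal K^b(I^{(n)})$ of size $i$ with $j\notin\tau$. For each active $F$,
$$b(F)-c\leq|\tau\cap F|=|(\tau\cup\{j\})\cap F|-1.$$
So $\tau\cup\{j\}$ is a face too. Thus every $(i-1)$-cycle lies in the star of $j$ and is a boundary, contrary to (\ref{koszul}). Therefore each $j\in\supp b$ is avoided by an active face. An active face stays active when intersected with $\supp b$, and Lemma~\ref{helly} gives (2).
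\end{proof}

Fix such faces and set
$$U:=G_1\cup\cdots\cup G_g,\qquad z:=(b|_U,c),\qquad \kappa:=b([r]\setminus U)-i.$$
Then $|U|\leq d(d+1)$ and $\rho=b(U)+\kappa$, whence
\begin{equation}\label{dictionary}
n=\nu(z)+\kappa,\qquad \delta n-\rho=(\delta-1)(\varphi(z)+\kappa).
\end{equation}
The support of $b$ may be arbitrarily large. However, when $\rho$ is close to $\delta n$, the part of $b$ outside $U$ is almost squarefree.

\begin{Proposition}\label{concentrate}
We always have $\rho\leq\delta n+D^2$. If $\rho\geq\delta n-D^2$, then
$$|\kappa|\leq2D^2\qquad\mbox{and}\qquad E:=\sum_{j\in\supp b\setminus U}(b_j-1)\leq2D^2.$$
\end{Proposition}

\begin{proof}
By Lemma~\ref{active}, $z$ solves the following system of type $(d(d+1),d)$ in nonnegative unknowns $y\in\RR^U$ and $s$:
$$y(G_\ell)\geq s\quad(1\leq\ell\leq g),\qquad y(T)\leq s+d\quad(T\in\Delta,\ T\subseteq U).$$
Let $(p,s)$ be a nonzero integer recession vector with $|p|\leq D$. Then $p(G_\ell)=s=h(p)$ for all $\ell$. Since the $G_\ell$ have empty intersection, $p\in\mathcal B$, and so $\varphi(p,s)\geq0$ by (\ref{mu}). Decomposing $z$ by Lemma~\ref{ip}, we obtain
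$$\varphi(z)\geq\varphi(z^0)\geq-2dD.$$
Moreover $i\leq|\supp b|$, which gives $\kappa\geq E-|U|$. Now (\ref{dictionary}) yields
$$\frac{\delta n-\rho}{\delta-1}\ \geq\ \kappa-2dD\ \geq\ E-3dD.$$
All assertions follow, since $1\leq\delta-1\leq d$, $3d^2\leq D$ and $\kappa\geq-|U|$.
\end{proof}

Here is the main result of the section.

\begin{Theorem}\label{betti}
Suppose that $\beta_{i,i+\rho}(I^{(n)})\neq0$, where $n\geq D^5$ and $\rho\geq\delta n-D^2$. Then there is an integer $1\leq q\leq D$ such that
$$\beta_{i,\,i+\rho+\delta(n'-n)}(I^{(n')})\neq0\qquad\mbox{for all }n'\geq D^5\mbox{ with }n'\equiv n\pmod q.$$
\end{Theorem}

\begin{proof}
Choose $b$ with $|b|=i+\rho$ and $\beta_{i,b}(I^{(n)})\neq0$, and keep the notation above. Put $L:=3D^2$. By Proposition~\ref{concentrate},
\begin{equation}\label{outside}
b(F\setminus U)\leq d+E<L\qquad\mbox{for all }F\in\Delta.
\end{equation}
Consider the system in nonnegative unknowns $y\in\RR^U$ and $s$ which consists of $y_j\geq1$ for $j\in U$ and, for each face $T\subseteq U$, the condition
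$$\begin{cases}
y(T)-s=b(T)-c,&\mbox{if }b(T)-c>-L;\\
y(T)-s\leq-L,&\mbox{if }b(T)-c\leq-L.
\end{cases}$$
It has type $(d(d+1),L)$ by Lemma~\ref{active}.(1), and $z$ is a solution.

Let $z'=(y,s)$ be any integer solution. Let $b'$ agree with $y$ on $U$ and with $b$ elsewhere, and put $\rho':=|b'|-i$ and $n':=\rho'-s$. Then $\supp b'=\supp b$. For $F\in\Delta$, the condition attached to $T=F\cap U$ and (\ref{outside}) show that $b'(F)-s$ and $b(F)-c$ are either equal or both negative. By (\ref{face}), the complexes $\mathcal K^{b'}(I^{(n')})$ and $\mathcal K^b(I^{(n)})$ have the same faces of sizes $i-1$, $i$ and $i+1$. Hence
$$\beta_{i,b'}(I^{(n')})=\beta_{i,b}(I^{(n)})\neq0.$$
Since $b'\neq0$, this forces $I^{(n')}\neq S$, that is, $n'\geq1$. As in (\ref{dictionary}),
\begin{equation}\label{dictionary2}
n'=\nu(z')+\kappa,\qquad \delta n'-\rho'=(\delta-1)(\varphi(z')+\kappa).
\end{equation}
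Proposition~\ref{concentrate}, applied to the new Betti number, gives $\delta n'-\rho'\geq-D^2$. As $\delta n-\rho\leq D^2$ and $\delta\geq2$, we conclude that $\varphi(z)\leq\varphi(z')+2D^2$.

We can therefore use Lemma~\ref{translate} with $M=2D^2$. Its threshold is $N=2D^4+4D^3$, and every integer $n'\geq D^5$, including $n$, satisfies $n'-\kappa\geq D^5-2D^2>N$. So there is $q\leq D$ such that, for each $n'\geq D^5$ congruent to $n$ modulo $q$, some integer solution has $\nu(z')=n'-\kappa$ and $\varphi(z')=\varphi(z)$. For this solution $\rho'=\rho+\delta(n'-n)$ by (\ref{dictionary}) and (\ref{dictionary2}).
\end{proof}

\section{The $a_i$ of $S/I^{(n)}$}

A single $a_i$-invariant can have smaller slope than the regularity, and then Section 2 says nothing about it. We treat it by a topological argument.

\subsection{Reduction to a small support}
Let $\Lambda$ be a complex on $V$ whose faces have at most $d$ elements, and let $j\in\ZZ$. A pair $(w,t)$ with $w\in\RR^V_{\geq0}$ and $t>0$ is \emph{essential} if $\widetilde H_j(\Lambda(w,t))\neq0$. Fix $\varepsilon>0$, and in this section put
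$$C:=1+2/\varepsilon,\qquad k:=\lceil\max\{d2^d,d^2C\}\rceil,$$
$$\mu:=\inf\{|w|/t:(w,t)\mbox{ is essential and }|\supp w|\leq k\},$$
with $\inf\emptyset=\infty$. By (\ref{tbound}), $\mu\geq1+1/d$. The first paragraph of the next proof is F\"uredi's argument bounding the support of an optimal fractional matching, see \cite{F,CFGG}.

\begin{Lemma}\label{support}
If $(w,t)$ is essential and $|w|\leq Ct$, then $w(U)\geq\mu t$ for some $U\subseteq V$ with $|U|\leq k$.
\end{Lemma}

\begin{proof}
Let $W$ be the maximum of $w(U)$ over $|U|\leq k$, and let $\mathcal G$ be the set of facets of $\Lambda(w,t)$. Choose $w^*\geq0$ with $|w^*|$ minimal subject to $w^*(G)\geq t$ for all $G\in\mathcal G$. The dual linear program maximizes $t\sum_G y_G$ subject to $y\geq0$ and $\sum_{G\ni v}y_G\leq1$ for all $v\in V$. Let $y$ be an optimal vertex, and let $Z$ be the set of $v$ for which the last inequality is an equality. Since $\sum_Gy_G=|w^*|/t\leq C$, we have $|Z|\leq dC$. As $y$ is a vertex, at most $|Z|$ of its coordinates are nonzero. So the union $U_1$ of the sets $G$ with $y_G>0$ has at most $k$ elements. Complementary slackness gives $\supp w^*\subseteq Z\subseteq U_1$, and
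$$|w^*|=t\sum_Gy_G\leq\sum_Gy_G\,w(G)\leq w(U_1)\leq W.$$
If $(w^*,t)$ is essential, then $\mu t\leq W$ and we are done.

Suppose it is not, and let $\eta>0$. A small increase of the coordinates of a vector does not change $\Lambda(\cdot,t)$. The vectors which give weight exactly $t$ to two distinct facets lie in finitely many affine subspaces of codimension at least two. So we can choose $w^0\geq w$ and $w^1\geq w^*$, with $|w^0-w|<\eta$ and $|w^1-w^*|<\eta$, such that
$$\Lambda(w^0,t)=\Lambda(w,t),\qquad\Lambda(w^1,t)=\Lambda(w^*,t),$$
and the segment $w^\theta:=(1-\theta)w^0+\theta w^1$, $0\leq\theta\leq1$, misses these subspaces. The facets in $\mathcal G$ have weight at least $t$ along the whole segment. Any other facet starts below $t$, so it stays at least $t$ once it has reached $t$. Thus $\Lambda(w^\theta,t)$ grows with $\theta$, one facet at a time.

Its $j$-th reduced homology is nonzero at $\theta=0$ and zero at $\theta=1$. Hence there are $\theta$ and a facet $H$ such that $\Gamma:=\Lambda(w^\theta,t)$ has $\widetilde H_j(\Gamma)\neq0$ and $\widetilde H_j(\Gamma\cup\langle H\rangle)=0$. By the Mayer-Vietoris sequence, the map $\widetilde H_j(\Gamma\cap\langle H\rangle)\to\widetilde H_j(\Gamma)$ is surjective. So $\Gamma$ has a $j$-cycle $\zeta$ which is not a boundary and involves only subsets of $H$. For each of these at most $2^d$ faces choose a facet of $\Gamma$ containing it. The union $U_2$ of the chosen facets has at most $k$ elements.

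Let $w'$ agree with $w^\theta$ on $U_2$ and vanish elsewhere. Then $\Lambda(w',t)$ is a subcomplex of $\Gamma$ that carries $\zeta$, so $(w',t)$ is essential. Therefore
$$\mu t\leq|w'|\leq(1-\theta)\,w^0(U_2)+\theta\,|w^1|\leq W+\eta.$$
Letting $\eta\to0$ completes the proof.
\end{proof}

\subsection{The finiteness of the $a_i$-invariants}
For $m\in\NN$ define
$$T(m):=\max\{t\in\ZZ:\ \widetilde H_j(\Lambda(a,t))\neq0\mbox{ for some }a\in\NN^V\mbox{ with }|a|-t=m\}.$$
By (\ref{tbound}), either $T(m)=-\infty$ or $-m\leq T(m)\leq dm$.

\begin{Proposition}\label{Tfinite}
There are an integer $B$ and a finite set $\mathcal F(d,\varepsilon)$ of functions, both depending only on $d$ and $\varepsilon$, with the following property. If $T(m_0)\geq\varepsilon m_0$ for some $m_0\geq1$, then $T\in\mathcal F(d,\varepsilon)$ and $T(m)\geq\varepsilon(m-B)$ for all $m\geq B$.
\end{Proposition}

\begin{proof}
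A pair $(a,t)$ attaining $T(m_0)$ is essential and has $|a|\leq(1+1/\varepsilon)t$. Lemma~\ref{support} gives $\mu\leq1+1/\varepsilon$, so $\sigma:=1/(\mu-1)\geq\varepsilon$. It follows that $\varphi(w,t)=|w|-\mu t\geq0$ for \emph{every} essential pair: use Lemma~\ref{support} if $|w|\leq Ct$, and $\mu\leq C$ otherwise. Put $D_1:=(k+3)!$ and $B:=D_1^2$.

\vspace{2mm}
\noindent{\it Step 1: $\mu$ has denominator at most $D_1$, and $T(m)\geq\sigma(m-B)$ for $m\geq B$.}
The essential pairs with $|\supp w|\leq k$ form a finite union of sets
$$\mathcal C=\{(w,t)\in\RR^U_{\geq0}\times\RR_{>0}:\ w(G)\geq t\ (G\in\mathcal G),\ \ w(H)<t\ (H\notin\mathcal G)\},$$
where $|U|\leq k$, $\mathcal G$ is a set of facets of $\Lambda$, and $H$ runs over the other facets. Choose one on which the infimum of $|w|/t$ is $\mu$. Let $\overline{\mathcal C}$ be the cone defined by the corresponding weak inequalities. Since $\mathcal C+\overline{\mathcal C}\subseteq\mathcal C$, we have $\varphi\geq0$ on $\overline{\mathcal C}$. Among the finitely many generators of $\overline{\mathcal C}$ given by Lemma~\ref{ip}.(1), one must be a vector $(p,s)$ with $s>0$ and $|p|=\mu s$; otherwise the infimum would exceed $\mu$. This bounds the denominator of $\mu$.

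Put $q:=|p|-s$, so that $1\leq q\leq D_1$ and $s=\sigma q$. The system
$$w(G)\geq t\ \ (G\in\mathcal G),\qquad w(H)\leq t-q\ \ (H\notin\mathcal G),\qquad t\geq q$$
in $w\in\RR^U_{\geq0}$ and $t$ has type $(k,q)$. It is solved by a large multiple of any point of $\mathcal C$. It therefore has a rational solution and, after scaling, an integer one. By Lemma~\ref{ip}.(2) it has an integer solution $(a,t)$ with $|a|\leq B$. For $0\leq e<q$ and $\ell\in\NN$, the pair $(a+\ell p,\ t-e+\ell s)$ lies in $\mathcal C$. Since $|a|-t+e\leq B$, each $m\geq B$ can be written as $|a|-t+e+\ell q$ with $\ell q\geq m-B$. Thus $T(m)\geq\ell s\geq\sigma(m-B)$.

\vspace{2mm}
\noindent{\it Step 2: periodicity.}
Let $m\geq2B$ and let $(a,t)$ attain $T(m)$. By Step 1, $t\geq\varepsilon m/2$, so $|a|\leq Ct$. Moreover,
$$\psi(m):=m-T(m)/\sigma=\varphi(a,t)\leq B.$$
Lemma~\ref{support} gives a set $U$ with $|U|\leq k$ and $|a|-a(U)\leq\varphi(a,t)\leq B$. As $a$ is integral, $|\supp a|\leq k+B$.

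Consider the system in nonnegative unknowns $y\in\RR^{\supp a}$ and $s$ that requires $s\geq1$, $y(G)\geq s$ for the facets with $a(G)\geq t$, and $y(H)\leq s-1$ for the other facets. It has type $(k+B,1)$ and is solved by $(a,t)$. All its solutions are essential, so they have $\varphi\geq0$. Apply Lemma~\ref{translate} with $M=B$ and with $D_2:=(k+B+3)!$ in place of $D$. Its threshold $N$ is at least $2B$ and depends only on $d$ and $\varepsilon$. We obtain $\psi(m')\leq\psi(m)$ whenever $m,m'>N$ are congruent modulo $D_2!$. By symmetry, equality holds.

Hence $T$ is determined by $\mu$ and by its values at $m\leq N+D_2!$. These data range over a finite set that depends only on $d$ and $\varepsilon$.
\end{proof}

\begin{Theorem}\label{ai}
Fix $d\geq1$ and a real number $\lambda>1$. Let $K$, $r$, $i$ and the squarefree monomial ideal $I$ vary subject to $\dim S/I\leq d$. Among the functions $n\mapsto a_i(S/I^{(n)})$, only finitely many satisfy $a_i(S/I^{(n)})\geq\lambda n$ for some $n\geq1$.
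\end{Theorem}

\begin{proof}
Put $\varepsilon:=\lambda-1$ and write $I=I_\Delta$. For $F\in\Delta$, let $T_F$ be the function $T$ attached to $\Lambda=\lk_\Delta F$ and $j=i-|F|-1$. By Lemma~\ref{takayama},
$$a_i(S/I^{(m+1)})=m+\max_{F\in\Delta}\big(T_F(m)-|F|\big).$$
The hypothesis gives $F_0$ and $m_0$ with $T_{F_0}(m_0)>\varepsilon m_0$, and $m_0\geq1$ since $T_{F_0}(0)\leq0$. So $T_{F_0}(m)\geq\varepsilon(m-B)$ for $m\geq B$, by Proposition~\ref{Tfinite}. In the range $m\geq2B+2d/\varepsilon$ we may therefore omit from the maximum every $F$ such that $T_F(m')<\varepsilon m'/2$ for all $m'\geq1$. For the remaining faces, $T_F\in\mathcal F(d,\varepsilon/2)$. In this range our function is thus the maximum of a subset of the finite set
$$\{m+T(m)-e:\ T\in\mathcal F(d,\varepsilon/2),\ 0\leq e\leq d\}.$$
For each of the boundedly many other $m$, its value is $-\infty$ or an integer between $-d$ and $(d+1)m$.
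\end{proof}

The assumption $\lambda>1$ cannot be weakened.

\begin{Example}
Let $N\geq4$ and let $\Delta$ have the facets $G_u:=\{u,u+1\}\times\{0,1\}$ with $u\in\ZZ/N$. Then $\dim S/I=4$. Every facet containing one of $(u,0)$ and $(u,1)$ contains both, and no facet has two elements. So only $F=\emptyset$ contributes to $H^2_\mm(S/I^{(n)})$ in Lemma~\ref{takayama}. A set of facets generates a complex with $\widetilde H_1\neq0$ exactly when it consists of all of them. Hence $a_2(S/I^{(n)})$ is the largest $|a|$ such that $a(G_u)\geq|a|-n+1$ for all $u$. Summing over $u$ gives
$$a_2(S/I^{(n)})\leq\frac{N}{N-2}(n-1).$$
Equality holds for $n-1=\ell(N-2)$, as one sees by putting weight $\ell$ on each $(u,0)$. We obtain infinitely many functions, with slopes decreasing to $1$.
\end{Example}

\section{Two Constructions}

\subsection{Many symbolic regularity functions}
We first convert initial degrees into regularities. The construction extends to arbitrary squarefree monomial ideals the use of pendant edges for cover ideals of graphs in \cite{DHNT}.

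\begin{Lemma}\label{whisker}
Let $J\subset K[x_1,\ldots,x_r]$ be a squarefree monomial ideal. With new variables $y_j,z_j$, put
$$I:=J\cap\bigcap_{j=1}^r\big((x_j,y_j)\cap(x_j,z_j)\big).$$
Then $\reg(I^{(n)})=\omega(I^{(n)})=2rn-\alpha(J^{(n)})$ for all $n\geq1$.
\end{Lemma}

\begin{proof}
Lowering to $n$ the exponents that exceed $n$ does not affect membership in $J^{(n)}$. So the minimal generators of $I^{(n)}$ are the monomials $u_a:=x^a\prod_j(y_jz_j)^{n-a_j}$ with $a\in\{0,\ldots,n\}^r$ and $x^a\in J^{(n)}$, and $\deg u_a=2rn-|a|$. List them by nondecreasing degree. If $u_{a'}$ precedes $u_a$, then $a'_j>a_j$ for some $j$. The generator $u_{a+e_j}$ also precedes $u_a$, and $(u_{a'}):u_a\subseteq(x_j)=(u_{a+e_j}):u_a$. Thus $I^{(n)}$ has linear quotients, and its regularity is its largest generating degree by \cite[Lemma 4.1]{CH}.
\end{proof}

\begin{Lemma}\label{chain}
Let $k,q$ be integers with $2\leq q\leq2^{(k-1)/2}$. There is a squarefree monomial ideal $J$ in $3k$ variables such that $\alpha(J^{(n)})\geq kn$ for all $n\geq1$, with equality if and only if $q$ divides $n$.
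\end{Lemma}

\begin{proof}
The binary expansion of $q$ gives integers $1=c_0<\cdots<c_\ell=q$, with $\ell\leq2\log_2q\leq k-1$, such that for each $g\geq1$ we have $c_g=c_{g'}+c_{g''}$ for some $g',g''<g$. Index the variables by the blocks $X_g:=\{(g,1),(g,2),(g,3)\}$, $0\leq g<k$, and put $A_g:=\{(g,1),(g,2)\}$.

We form a family $\mathcal E$ of index sets. Start with $A_\ell$ and all the blocks. To \emph{tie} subsets $A\subseteq X$ and $A'\subseteq X'$ of distinct blocks means to add $A\cup(X'\setminus A')$ and $A'\cup(X\setminus A)$ to the family. For $1\leq g\leq\ell$, tie $\{(g,1)\}$ to $A_{g'}$ and $\{(g,2)\}$ to $A_{g''}$. Let $J:=\bigcap_{E\in\mathcal E}(x_j:j\in E)$. Then $x^a\in J^{(n)}$ if and only if $a(E)\geq n$ for all $E\in\mathcal E$.

The blocks force $|a|\geq kn$, with equality exactly when each block has weight $n$. In that case the two inequalities of a tie say that $a(A)=a(A')$. Hence $a(A_g)=c_g\,a(A_0)$ for $g\leq\ell$, and $n=a(A_\ell)=q\,a(A_0)$. Conversely, let $q$ divide $n$. Give $A_0$ total weight $n/q$, give $(g,1)$ and $(g,2)$ the weights $c_{g'}n/q$ and $c_{g''}n/q$ for $1\leq g\leq\ell$, and use the third elements to complete every block to weight $n$. This satisfies all the inequalities.
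\end{proof}

\begin{Proposition}\label{many}
Let $\mathcal Q$ be a nonempty set of integers between $2$ and $2^{(k-1)/2}$. There is a squarefree monomial ideal $I$ with $\dim S/I\leq9k$ such that $\reg(I^{(n)})\leq5kn$ for all $n\geq3$, with equality if and only if some $q\in\mathcal Q$ divides $n$.
\end{Proposition}

\begin{proof}
For each $q\in\mathcal Q$, Lemmas~\ref{whisker} and \ref{chain} give a complex $\Delta_q$ on a set $V_q$ of size $9k$ whose ideal $I_q$ has $\reg(I_q^{(n)})=\omega(I_q^{(n)})\leq5kn$, with equality if and only if $q\mid n$. The facets of $\Delta_q$ are nonempty. Let $\Delta$ be the disjoint union of the $\Delta_q$, and put $I:=I_\Delta$. By (\ref{member}), minimal generators of $I_q^{(n)}$ are minimal generators of $I^{(n)}$. So $\reg(I^{(n)})\geq5kn$ if some $q\in\mathcal Q$ divides $n$.

For the upper bound, let $F,a,j$ contribute to (\ref{regformula}). Put $t:=|a|-n+1$ and $\Gamma:=(\lk_\Delta F)(a,t)$. If $\Gamma$ has facets from two different $\Delta_q$, these facets are disjoint, so $2t\leq|a|$. Then, for $n\geq3$,
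$$|a|+j+1\leq2n-2+9k<5kn-1.$$
Otherwise $\Gamma=(\lk_{\Delta_q}F)(a',t)$ for some $q$, where $a'$ is the restriction of $a$ to $V_q\setminus F$. Put $n':=|a'|-t+1$. Since $\Gamma$ is not void, $1\leq n'\leq n$. Formula (\ref{regformula}) for $I_q$ gives
$$|a|+j+1\leq\reg(I_q^{(n')})-1+(n-n')\leq5kn-1,$$
and equality requires $n'=n$ and $q\mid n$.
\end{proof}

\subsection{Ordinary powers in dimension four}
Let $M\geq2$. Take a cycle on the variables $w_1,\ldots,w_{2M}$ and color its edges alternately red and blue. Let $W$ consist of these variables and three more, $z_1,z_2,z_3$. In $S:=K[u,v,W]$, let $I$ be generated by
\begin{itemize}
\item all squarefree cubic monomials in the variables of $W$;
\item the monomials $uww'$ with $\{w,w'\}$ red, and $vww'$ with $\{w,w'\}$ blue.
\end{itemize}
The complex of $I$ has one facet for each pair $P\subseteq W$. It is $P\cup\{v\}$ if $P$ is red, $P\cup\{u\}$ if $P$ is blue, and $P\cup\{u,v\}$ otherwise. Thus $\dim S/I=4$.

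\begin{Theorem}\label{cubic}
For this ideal, over any field, the following hold.

{\em (1)} $\reg(S/I^n)\geq a_0(S/I^n)\geq3n+M-2$ for all $n\geq M$.

{\em (2)} $\reg(S/I^{(n)})\leq3n+1$ for all $n\geq1$.

{\em (3)} If $\reg(S/I^n)$ is linear for $n\geq n_0$, then $n_0\geq(M-5)/2$.
\end{Theorem}

\begin{proof}
(1) The monomial
$$f:=(uv)^{M-1}\,w_1\cdots w_{2M}\,(z_1z_2z_3)^{n-M}$$
has degree $3n+M-2$, and degree $3n-M$ in the variables of $W$. Suppose that a product of $n$ generators divides $f$, and that $g$ of them involve $u$ or $v$. Comparing degrees in $W$ gives $g\geq M$. These $g$ generators use pairwise disjoint edges of the cycle, which must then form a perfect matching. Such a matching is entirely red or entirely blue, so $u^M$ or $v^M$ divides $f$. This is false, and hence $f\notin I^n$.

The red and the blue perfect matchings show that $uf$ and $vf$ lie in $I^n$. For $w\in W$, choose a red edge $\{w',w''\}$ not containing $w$. Then $wf$ is divisible by the product of $ww'w''$, the $M-1$ generators given by the other red edges, and $(z_1z_2z_3)^{n-M}$. So $\mm f\subseteq I^n$, which proves (1).

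(2) We claim that any nonempty family of facets has at most three members whose intersection equals the intersection $F$ of the whole family. If $u,v\notin F$, take a member avoiding $u$ and a member avoiding $v$. They share at most one vertex, and a third member removes it if necessary. Otherwise some member $G$ has $G\cap\{u,v\}=F\cap\{u,v\}$, and two more suffice to remove the vertices of $G\setminus F$.

Now let $F,a,j$ contribute to (\ref{regformula}). The facets of the complex appearing there have empty intersection, and by the claim so do at most three of them. Their complements have weight at most $n-1$ each, so $|a|\leq3(n-1)$. Since $j+1\leq4$, we get (2).

(3) By Takayama's theorem \cite{T}, if $H^i_\mm(S/I^n)_c\neq0$, then the nonnegative part $a$ of $c$ has all coordinates at most $n-1$, and $x^a\notin I^n$. A monomial of degree $5n$ with exponents at most $n$ is a product of $n$ squarefree monomials of degree five: list its variables with equal ones adjacent, and deal them cyclically into $n$ piles. All squarefree monomials of degree five lie in $I$. Hence $|a|\leq5n-1$, and $\reg(S/I^n)\leq5n+3$ for all $n$. As $I$ is generated by cubics, the eventual linear function is $3n+e$ by \cite{K}, and $e\geq M-2$ by (1). So $3n_0+M-2\leq5n_0+3$.
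\end{proof}

\section{Conclusions}

Putting Sections 2 and 4 together, we arrive at our main theorem.

\begin{Theorem}\label{main}
Let $d\geq1$, $D:=(d^2+d+3)!$ and $Q:=\lcm(1,\ldots,D)$. Let $I$ run through the squarefree monomial ideals with $\dim S/I\leq d$, in all polynomial rings $S$ over all fields. Put $f_I(n):=\reg(I^{(n)})$ and $\delta(I):=\lim_{n\to\infty}f_I(n)/n$.

{\em (1)} The slope $\delta(I)$ is a quotient of two positive integers not exceeding $D$, and $f_I(n)\geq\delta(I)n-d^2(d+1)$ for all $n\geq1$.

{\em (2)} $f_I(n+Q)=f_I(n)+\delta(I)Q$ for all $n\geq D^5$.

{\em (3)} There are at most $2^{D^6}$ distinct functions $f_I$.

{\em (4)} If $d$ is large enough, then over each field there are at least $2^{2^{d/20}}$ distinct functions $f_I$. For one of them, the least eventual period of $f_I(n)-\delta(I)n$ is at least $2^{2^{d/20}}$.

Statements {\em (1)--(3)} also hold for $f_I(n):=\omega(I^{(n)})$.
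\end{Theorem}

\begin{proof}
We prove (1)--(3) for both choices of $f_I$ at once. If $I$ is generated by variables, then $f_I(n)=n$. Otherwise let $\delta$ be as in Section 2, and put $e(n):=f_I(n)-\delta n$. Lemma~\ref{lower} and Proposition~\ref{concentrate} give
$$-D^2\leq-d^2(d+1)\leq e(n)\leq D^2.$$
So $\delta=\delta(I)$, and (1) follows.

Let $n\geq D^5$, and apply Theorem~\ref{betti} to a Betti number that attains $f_I(n)$, taking $i=0$ in the case of $\omega$. We find $q\leq D$ such that
\begin{equation}\label{progression}
e(n')\geq e(n)\qquad\mbox{for all }n'\geq D^5\mbox{ with }n'\equiv n\pmod q.
\end{equation}
Using this at $n$ and at $n+Q$ gives $e(n+Q)=e(n)$, which is (2).

For $q\leq D$ and a residue class $\gamma$ modulo $q$, let $e_{q,\gamma}$ be the minimum of $e(n')$ over all $n'\geq D^5$ in $\gamma$. By (\ref{progression}),
$$e(n)=\max_{1\leq q\leq D}e_{q,\,n\bmod q}\qquad\mbox{for }n\geq D^5.$$
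Hence $f_I$ is determined by $\delta$, the numbers $e_{q,\gamma}$, and the values $e(n)$ with $n<D^5$. There are at most $D^2$ choices for $\delta$. Given $\delta$, each of the remaining at most $2D^5$ numbers has at most $2D^3+1$ possible values. Since $D\geq120$, the number of functions is at most
$$1+D^2(2D^3+1)^{2D^5}\leq2^{D^6}.$$
This proves (3).

For (4), put $k:=\lfloor d/9\rfloor$ and let $\mathcal P$ be the set of odd primes up to $2^{(k-1)/2}$. By the prime number theorem, $|\mathcal P|\geq2^{d/20}+1$ for large $d$. Proposition~\ref{many} assigns distinct functions to the distinct nonempty subsets $\mathcal Q\subseteq\mathcal P$. Take $\mathcal Q=\mathcal P$. Then $\delta(I)=5k$; let $P$ be an eventual period of $f_I(n)-5kn$. Suppose that some $q\in\mathcal P$ does not divide $P$. The Chinese remainder theorem gives arbitrarily large multiples $n$ of $q$ such that $n+P$ has no divisor in $\mathcal P$, and this contradicts Proposition~\ref{many}. So every prime in $\mathcal P$ divides $P$, and $P\geq2^{|\mathcal P|}$.
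\end{proof}

\begin{Corollary}
Fix $d$ and the characteristic of $K$. Given the minimal generators of a squarefree monomial ideal with $\dim S/I\leq d$, a formula for $\reg(S/I^{(n)})$ valid for all $n\geq1$ can be computed in time polynomial in $r$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{main}.(2), it suffices to know the values for $n\leq D^5+Q$. In (\ref{regformula}) we may assume $|a|\leq(d+1)(n-1)$, by (\ref{tbound}). So we need the homology, over the prime field, of polynomially many complexes with $O(r^d)$ faces each.
\end{proof}

\begin{Corollary}\label{ordinary}
For every $d\geq4$, the ideals generated by squarefree cubics with $\dim S/I=d$ have infinitely many distinct functions $n\mapsto\reg(S/I^n)$. On this class the constant term of the eventual linear function, the index at which linearity starts, and $\reg(S/I^n)-\reg(S/I^{(n)})$ are all unbounded. For $d\geq5$, so is $\greg(S/I^n)-\reg(S/I^{(n)})$.
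\end{Corollary}

\begin{proof}
For $d=4$ this is Theorem~\ref{cubic}. Adjoining a variable $y$ to $S$ raises the dimension by one and preserves both regularities. It also makes $y$ a nonzerodivisor modulo $I^nS[y]$, so that $\greg(S[y]/I^nS[y])=\reg(S/I^n)$.
\end{proof}

Thus the equality of \cite{L} fails by arbitrarily large amounts in dimension five, and that of \cite{MV} does so in dimension four. Cubics are needed for this. Chen and Hu \cite{ChH} have recently proved Minh's conjecture that $\reg(I^n)=\reg(I^{(n)})$ for edge ideals. Combined with their result, Theorem~\ref{main} gives a finite table for the ordinary powers of edge ideals of graphs with bounded independence number.

Ordinary powers in dimension three are not treated here. It also remains to locate the double logarithm of the number of symbolic regularity functions, which by Theorem~\ref{main} lies between constant multiples of $d$ and $d^2\log d$.

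\end{document}
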